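\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Mf}{\mathfrak M}
\newcommand{\A}{\mathcal A}
\newcommand{\Rad}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathsf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\bn}{\mathbf n}

\begin{document}

\title[Branching random walks without irreducibility]
{The maximal position of a branching random walk on the general linear group
without irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(G_u)_{u\in\mathbb T}$ be a branching random walk with bounded steps on
${\rm GL}(d,\R)$, and let $M_n$ be the maximum of $\log\|G_u\|$, or of
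$\log\|G_uv\|$, in generation $n$. With no density, irreducibility or
proximality assumption, we prove that $M_n/n$ converges almost surely to an
explicit constant $\gamma$, which can exceed the speeds of all the irreducible
diagonal blocks. Under a boundary condition, $M_n=\gamma n+O(\log n)$. Under a
further non-degeneracy condition on the critical blocks, we prove that
$M_n=\gamma n+\chi_-\log n+O(\log\log n)$ in probability with an explicit
$\chi_-$, and we find the almost sure lower and upper limits of
$(M_n-\gamma n)/\log n$. The classical coefficient $-3/(2\alpha)$ is the
simplest case of the formula. Finally, we construct a walk on ${\rm GL}(4,\R)$
for which the logarithmic coefficient does not exist.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq1$, and set $V=\R^d$ and $\mathbb G={\rm GL}(V)$. Consider a
population in which each individual independently has a random family of
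children, every child carrying a matrix of $\mathbb G$. Multiplying the matrices
along the ancestral lines gives a branching random walk $(G_u)_{u\in\mathbb T}$,
indexed by the genealogical tree. Our objective is to locate the maximal position
$M_n=\max_{|u|=n}\log\|G_uv\|$, and its analogue for the operator norm, when the
matrices may have invariant subspaces.

The results can be summarized as follows. The walk has a speed $\gamma$, and a
boundary condition ensures that $M_n-\gamma n=O(\log n)$ (Theorem \ref{T1}).
Unlike the Lyapunov exponents, $\gamma$ is not determined by the diagonal blocks
of a block triangular form. It depends also on how the blocks are linked.
Our main result (Theorem \ref{T2}) states that, under a non-degeneracy condition
and conditionally on survival,
\[
\lim_{n\to\infty}\frac{M_n-\gamma n}{\log n}
=\max\Big\{\sum_{r=1}^R\frac{f(B_r)}{\theta_r}-\frac1{\theta_R}\Big\}
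\quad\text{in probability}.
\]
The maximum is over a finite set read off from the algebra generated by the
steps, and the $f(B_r)$ are explicit multiples of $1/2$. Theorem \ref{T3} shows
that, without the non-degeneracy condition, there may be no limit.

On the real line, the correction $-\frac3{2\alpha}\log n$ is due to Hu and Shi
\cite{HS} and to Addario-Berry and Reed \cite{AR}, and convergence in law to
A\"id\'ekon \cite{Aid}. Grama, Mentemeier and Xiao \cite{GMX} obtained the same
correction on $\mathbb G$ for irreducible laws with a density; their paper is our
starting point. In \cite{GMX2} they studied the martingales associated with
positive matrices.

The other close line of work concerns real-valued processes with a finite
reducible set of types. Biggins \cite{Big} found their speed, and our formula for
$\gamma$ is his, with classes of types replaced by composition factors.
Logarithmic corrections were found for two-type branching Brownian motion by
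Belloum and Mallein \cite{BMa} and by Ma and Ren \cite{MR}, and for cascades of
identical types in \cite{Bel,Sta}.

For matrices there are no types. A product is a sum of polynomially many signed
terms, all built from the same steps. These terms can cancel, and many of them can
be large at once. We control cancellation by means of the radical of the algebra
(Lemma \ref{L-conn}). We control simultaneous large terms through the mutual
singularity of changed measures (Lemma \ref{L-sing}). Neither difficulty occurs
for multitype processes, and the second is responsible for Theorem \ref{T3}.

\section{The setup and main results}

\subsection{Notation and assumptions}

Let $\mathscr N$ be the point process on $\mathbb G$ describing one family, let
$N=\mathscr N(\mathbb G)$, and let $\Lambda=\E\mathscr N$ be its intensity. For a
node $u$ of generation $|u|=n$, put $G_u=g_{u|n}\cdots g_{u|1}$. The survival
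event is denoted by $\mathscr S$. The letters $c,C$ denote positive constants
which may change from line to line.

\medskip\noindent\textbf{A1.} \emph{We have $1<m:=\E N<\infty$, the support of
$\Lambda$ is a compact subset of $\mathbb G$, and
$\E[N\mathscr N(\cdot)]\leq C\Lambda(\cdot)$.}\medskip

The last inequality holds if $N$ is bounded, whatever the dependence between
siblings. It also holds if $\E N^2<\infty$ and the steps are i.i.d.\ and
independent of $N$.

A \emph{word} is a finite sequence $w=(g_1,\dots,g_k)$ in ${\rm supp}\,\Lambda$,
and $G_w=g_k\cdots g_1$. We write $\Lambda^k$ for the product measure on words of
length $k$, and again $\Lambda$ for the sum of these measures over $k\geq0$.
A function of words is evaluated at a node by reading its ancestral line, so that
$\E\sum_uF(u)=\int F\,d\Lambda$.

Let $\A$ be the unital algebra spanned by the $G_w$, and let $\Rad$ be its
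radical, so $\Rad^d=0$. By the Wedderburn--Malcev theorem,
$\A=\bigoplus_i\mathcal S_i\oplus\Rad$, where the $\mathcal S_i$ are simple
algebras whose units $\id_i$ are orthogonal idempotents with sum $1$. Let $\rho_i$
be the irreducible representation of $\A$ which is non-zero on $\mathcal S_i$.
These are the distinct composition factors of $V$; we call them \emph{factors}.
A sequence $(i_1,\dots,i_p)$ is a \emph{chain} if
\[
\id_{i_p}\Rad\,\id_{i_{p-1}}\cdots\Rad\,\id_{i_1}\neq0 .
\]
Then $p\leq d$, and every non-empty subsequence is a chain. Write $i\preceq j$ if
$i=j$ or $(i,j)$ is a chain. For $s>0$ define
\[
S^i(w)=\log\|\rho_i(G_w)\|,\qquad Z^i_k(s)=\int e^{sS^i}d\Lambda^k,\qquad
\Mf_i(s)=\lim_{k\to\infty}\tfrac1k\log Z_k^i(s).
\]
The function $\Mf_i$ is convex and $\Mf_i(0+)=\log m$. Set
\begin{equation}\label{gamma}
\gamma_{ij}=\inf_{0<s\leq t}\max\Big\{\frac{\Mf_i(s)}s,\frac{\Mf_j(t)}t\Big\},
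\qquad\gamma=\max_{i\preceq j}\gamma_{ij}.
\end{equation}
A factor is \emph{critical} if it belongs to a pair attaining this maximum.

\medskip\noindent\textbf{A2.} \emph{For every $i$ there is $s>0$ such that
$\Mf_i(s)\leq\gamma s$.}\medskip

This holds if each $\Mf_i(s)/s$ attains its infimum. For a single factor it says
that the walk can be brought into the boundary case.

\medskip\noindent\textbf{A3.} \emph{The critical factors are strongly irreducible.
If $(i,j)$ is a chain of critical factors and $\kappa>0$, then
$S^i(w)-\gamma|w|-\kappa(S^j(w)-\gamma|w|)$ is unbounded in $w$.}\medskip

Strong irreducibility means that no finite union of proper non-zero subspaces is
invariant. It is automatic when the Zariski closure of the group generated by the
steps is Zariski connected. The second part of A3 excludes, for instance, a
critical factor linked to itself as in a Jordan block.

\subsection{Results for the maximal position}

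Put $\overline M_n=\max_{|u|=n}\log\|G_u\|$. In all statements, $M_n$ denotes
either $\overline M_n$ or $\max_{|u|=n}\log\|G_uv\|$, where $\|v\|=1$ and
$\A v=V$. Any other unit vector is covered by replacing $V$ with $\A v$.

\begin{theorem}\label{T1}
Assume A1. Then $M_n/n\to\gamma$ almost surely on $\mathscr S$. If A2 holds too,
then $M_n=\gamma n+O(\log n)$ almost surely on $\mathscr S$.
\end{theorem}

Under A3, the function $\Mf_i$ is analytic for critical $i$ (Section
\ref{S-cond}). Fix $\theta>0$. A critical factor with
$\Mf_i(\theta)=\gamma\theta$ is \emph{descending}, \emph{null} or
\emph{ascending} according as $\Mf_i'(\theta)-\gamma$ is negative, zero or
positive. A \emph{$\theta$-excursion} is a chain $B$ of such factors whose first
entry is not ascending and whose last entry is not descending.

A descending entry of $B$ is \emph{long} if some later entry is ascending. An
ascending entry is \emph{long} if some earlier entry is descending. The other
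non-null entries are \emph{short}. Let $p_0,p_1,p_2$ be the numbers of null, long
and short entries, and let
$p_3=\one_{\{\text{first entry null}\}}+\one_{\{\text{last entry null}\}}$. Define
\begin{equation}\label{f}
f(B)=p_0+p_1+\frac{p_2-p_3-1-\one_{\{p_1>0\}}}2 .
\end{equation}
Note that $f(B)\geq-1/2$. A \emph{strategy} is a chain written as a concatenation
$B_1\cdots B_R$, where $B_r$ is a $\theta_r$-excursion and
$\theta_1<\dots<\theta_R$. There are finitely many strategies, and under A2 and A3
there is at least one (Section \ref{S-LLN}). Taking maxima over all of them, set
\[
\chi_-=\max\Big\{\sum_{r=1}^R\frac{f(B_r)}{\theta_r}-\frac1{\theta_R}\Big\},
\qquad \chi_+=\max\sum_{r=1}^R\frac{f(B_r)}{\theta_r}.
\]

\begin{theorem}\label{T2}
Assume A1, A2 and A3. There is $C$ such that
\[
\lim_{n\to\infty}\PP\big(|M_n-\gamma n-\chi_-\log n|\leq C\log\log n
\,\big|\,\mathscr S\big)=1.
\]
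Moreover, almost surely on $\mathscr S$,
\[
\liminf_{n\to\infty}\frac{M_n-\gamma n}{\log n}=\chi_-,\qquad
\limsup_{n\to\infty}\frac{M_n-\gamma n}{\log n}=\chi_+ .
\]
\end{theorem}

If $V$ is strongly irreducible and $\Mf(s)/s$ is minimal at $\alpha$, the only
strategy is a single null entry. Then $\chi_-=-\frac3{2\alpha}$ and
$\chi_+=-\frac1{2\alpha}$, as in \cite{HS}. So for bounded steps the theorem of
\cite{GMX} on the global maximum needs neither a density nor proximality.

The value of $f(B)-1$ is $0$ for (descending, ascending), it is $-1/2$ for
(descending, null) and for (null, ascending), and it is $p-5/2$ for $p$ null
entries. These are the counterparts of the regimes studied in
\cite{BMa,MR,Bel,Sta}.

For an explicit example, take $N=2$ and independent steps
$\left(\begin{smallmatrix}a&1\\0&1\end{smallmatrix}\right)$, where $a=10$ with
probability $1/11$ and $a=1/10$ otherwise. The factors $\rho_1=1$ and $\rho_2=a$
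form the chain $(1,2)$. Since $\E a=1$ and $\E(a\log a)>\log2$, we get
$\gamma=\log2$, $\chi_-=0$ and $\chi_+=1$. The maximal logarithmic spectral radius
has the strictly smaller speed $\max(\gamma_{11},\gamma_{22})$.

Our last result shows that A3 cannot be omitted.

\begin{theorem}\label{T3}
There is a binary branching random walk on ${\rm GL}(4,\R)$ satisfying A1 and A2,
whose only factor is strongly irreducible, such that $(M_n-\gamma n)/\log n$ does
not converge in law.
\end{theorem}

We do not treat unbounded steps or the minimal position, both of which are
considered in \cite{GMX}. For critical factors which are not strongly irreducible
we prove only Theorem \ref{T1}.

\section{Preliminaries}

From now on A1 is in force. Each $S^i$ is subadditive under concatenation, and
changes by at most $C$ when a letter is added at either end of a word.

\subsection{Reduction to the factors}

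A \emph{tuple} is a sequence $(w^1,\dots,w^q)$ of words, called \emph{pieces},
labelled by factors $j_1,\dots,j_q$. We always have $q\leq10d$. The \emph{value}
of the tuple is $T=\sum_lS^{j_l}(w^l)$. Its \emph{path} $P_t$ is the value of the
tuple formed by its first $t$ letters. The product measure on tuples is also
denoted by $\Lambda$.

Given a chain $(i_1,\dots,i_p)$, a \emph{schedule} of length $k$ is a vector
$\bn=(n_1,\dots,n_p)$ of non-negative integers with sum $k$. It cuts a word $w$ of
length $k$ into $p$ \emph{phases}, which form a tuple of value $T_\bn(w)$. The
\emph{distance} between two schedules is the largest difference between
corresponding partial sums.

\begin{lemma}\label{L-sum}
We have $\|G_w\|\leq C\sum e^{T_\bn(w)}$, the sum being over all chains and all
schedules of length $|w|$.
\end{lemma}

\begin{proof}
Write $g=\sum_i\pi_i(g)+r(g)$, with homomorphisms $\pi_i:\A\to\mathcal S_i$ and
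$r(g)\in\Rad$. Note that $\|\pi_i(\cdot)\|\asymp\|\rho_i(\cdot)\|$. Expanding
$G_w$ gives terms
$\pi_{i_p}(G_{w^p})\,r(\cdot)\cdots r(\cdot)\,\pi_{i_1}(G_{w^1})$, which vanish
unless $(i_1,\dots,i_p)$ is a chain. Attach each letter occurring in some
$r(\cdot)$ to the next phase.
\end{proof}

For the converse, fix finitely many words whose matrices form a basis of $\A$.
Let $U_b$ be a small neighbourhood of the $b$-th of them among words of the same
length. Then $\Lambda(U_b)>0$. We call the elements of these sets
\emph{connectors}. For every multilinear map $\Phi$ of $q\leq10d$ variables in
$\A$, with values in a normed space, there are $b_1,\dots,b_q$ such that
\begin{equation}\label{conn}
\|\Phi(G_{\omega_1},\dots,G_{\omega_q})\|\geq c\|\Phi\|
\quad\text{for all }\omega_l\in U_{b_l}.
\end{equation}
Here $c$ and the sets $U_b$ do not depend on $\Phi$. Indeed, some choice of basis
elements gives at least $2c\|\Phi\|$, and $\Phi$ is $C\|\Phi\|$-Lipschitz on
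bounded sets.

\begin{lemma}\label{L-conn}
Let $(j_1,\dots,j_q)$ be obtained from a chain by repeating entries. For every
tuple with these labels there are $b_1,\dots,b_{q-1}$ such that
\[
\|G_{w^1\omega_1w^2\cdots\omega_{q-1}w^q}\|\geq ce^{T}
\quad\text{for all }\omega_l\in U_{b_l}.
\]
\end{lemma}

\begin{proof}
Put $a_l=G_{w^l}$. By \eqref{conn}, it suffices to show that
$\Phi(h_0,\dots,h_q)=h_qa_qh_{q-1}\cdots a_1h_0$ has norm at least $ce^T$; the two
outer variables can then be dropped.

With $\Rad^0=\A$, choose $k_0,\dots,k_q\geq0$ of maximal sum such that
$\Rad^{k_q}\id_{j_q}\Rad^{k_{q-1}}\cdots\id_{j_1}\Rad^{k_0}\neq0$. Restrict $h_l$
to $H_l=\id_{j_{l+1}}\Rad^{k_l}\id_{j_l}$, where $\id_{j_0}=\id_{j_{q+1}}=1$. By
maximality, the restricted map vanishes if some $a_l$ is replaced by an element of
$\Rad$. It therefore depends on $a_l$ only through
$\pi_{j_l}(a_l)\in\mathcal S_{j_l}$.

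Suppose that it vanished for some non-zero $x_l\in\mathcal S_{j_l}$ in place of
the $a_l$. We have $H_l\mathcal S_{j_l}=H_l$ and
$\mathcal S_{j_l}H_{l-1}=H_{l-1}$, and $\mathcal S_{j_l}x_l\mathcal S_{j_l}$ spans
the simple algebra $\mathcal S_{j_l}$. Hence $H_q\cdots H_0=0$, contrary to the
choice of the $k_l$. Compactness and homogeneity now give
$\|\Phi\|\geq c\prod_l\|\pi_{j_l}(a_l)\|$.
\end{proof}

\subsection{A change of measure}

The next argument is the usual quasi-multiplicativity of irreducible families;
see \cite{FK}. We omit the index $i$. By simplicity and compactness, the map
$h\mapsto\rho(a'ha)$ has norm at least $c\|\rho(a')\|\|\rho(a)\|$. By
\eqref{conn}, $Z_kZ_l$ is at most a constant times a finite sum of terms
$Z_{k+l+O(1)}$. Thus $Z_{k+l}\leq Z_kZ_l\leq CZ_{k+l}$, and
\begin{equation}\label{Z}
e^{k\Mf(s)}\leq Z_k(s)\leq Ce^{k\Mf(s)},
\end{equation}
locally uniformly in $s>0$. Define the probability measure
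$\Q_k^s=Z_k(s)^{-1}e^{sS}\Lambda^k$. Let $S_t$ be the value of $S$ on the first
$t$ letters. The \emph{defect} of $w$ is the maximum of
$S(w')+S(w'')-S(w'w'')$ over its subwords $w'w''$. Subadditivity, \eqref{Z} and
Markov's inequality give the following facts.

\begin{itemize}
\item[(Q1)] Under $\Q^s_k$, the joint law of a bounded number of disjoint subwords
at given positions is at most $C$ times the product of the corresponding measures
$\Q^s$.
\item[(Q2)] Under $\Q^s_k$, the defect exceeds $y$ with probability at most
$Ck^3e^{-sy}$.
\item[(Q3)] Let $\Mf(\theta)=0$, and $\Mf(s)\leq0$ for some $s>\theta$
(respectively $s<\theta$). Under $\Q_k^\theta$, the probability that some subword
has $S>y$ (respectively $S<-y$) is at most $Ck^2e^{-|s-\theta|y}$.
\item[(Q4)] Consider tuples with given lengths and labels, where
$\Mf_{j_l}(\theta)\leq0$ for all $l$. Given the first $t$ letters, the completions
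with $T\geq y$ have $\Lambda$-measure at most $Ce^{\theta(P_t-y)}$.
\end{itemize}

\subsection{Moment estimates on the tree}

We write $\|\cdot\|_s$ for the $L^s(\PP)$ norm, also when $s<1$.

\begin{lemma}\label{L-nest}
Cut a word into consecutive parts of lengths $k_1,\dots,k_q$, and let
$\phi_l\geq0$ be a function of the $l$-th part. If $0<s_1\leq\dots\leq s_q$, then
\[
\Big\|\max_{|u|=k_1+\dots+k_q}\prod_l\phi_l\Big\|_{s_1}
\leq\prod_l\Big(\int\phi_l^{s_l}d\Lambda^{k_l}\Big)^{1/s_l}.
\]
\end{lemma}

\begin{proof}
Bound the $s_1$-th power by a sum over generation $k_1$. Then use the branching
property, the inequality $\|\cdot\|_{s_1}\leq\|\cdot\|_{s_2}$, and induction.
\end{proof}

For a function $F\geq0$ on words, put $\overline F(w)=\int F(ww')\Lambda(dw')$.

\begin{lemma}\label{L-second}
If $F$ is bounded and supported on words of bounded length, then
\[
\PP(F(u)>0\text{ for some }u)\geq
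c\Big(\int F\,d\Lambda\Big)^2\Big/\int\overline F^2d\Lambda .
\]
\end{lemma}

\begin{proof}
Expand $\E(\sum_uF(u))^2$ according to the last common ancestor, with word $w$.
Pairs containing this ancestor contribute at most $\overline F(w)^2$. By A1, the
other pairs contribute at most
\[
\E\Big[N\sum_{|z|=1}\overline F(wg_z)^2\Big]\leq C\int\overline F(wg)^2\Lambda^1(dg).
\]
Conclude by the Cauchy--Schwarz inequality.
\end{proof}

The next lemma amplifies a small probability by using the first generations, as
in \cite{McD,AS,GMX}. It also passes from operator norms to vector norms.

\begin{lemma}\label{L-boost}
Let $J_n$ be finite sets of integers. Suppose that
$\PP(\max_{k\in J_n}\overline M_k\geq y_n)\geq p_n>0$ along a sequence of integers
$n$. Then, almost surely on $\mathscr S$, for all large $n$ in this sequence,
\[
\max_{k\in J_n}M_k\geq y_n-C\log(1/p_n)-C\log\log n .
\]
\end{lemma}

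\begin{proof}
We treat the vector norm; for the operator norm replace $v$ by the identity. Let
$l$ be the least integer with $m^{l/2}p_n\geq(\log n)^2$. Almost surely on
$\mathscr S$, generation $l$ eventually has at least $m^{l/2}$ nodes.

Let $z$ be one of them. Since $G_z^{-1}\in\A$ and $\A v=V$, the map
$h\mapsto ahG_zv$ has norm at least $e^{-Cl}\|a\|$ for every $a\in\A$. By
\eqref{conn} and the pigeonhole principle, there is $b=b(z)$ with the following
property. With probability at least $cp_n$, an independent tree contains a node
$u$ with $|u|\in J_n$ and $\|G_uG_\omega G_zv\|\geq e^{y_n-Cl}$ for all
$\omega\in U_b$.

With probability at least $c$, the node $z$ has a descendant joined to it by a
word of $U_b$. The trials for different $z$ are conditionally independent, so all
of them fail with probability at most $e^{-c(\log n)^2}$, which is summable.
Finally, removing the last $l+O(1)$ letters of a successful line gives a node of
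generation $|u|$, at a cost of at most $Cl$.
\end{proof}

\section{Law of large numbers for the maximal position}\label{S-LLN}

In this section we prove Theorem \ref{T1}. We begin with a substitute for the
central limit theorem which holds for every factor.

\begin{lemma}\label{L-sign}
Let $\Mf(\theta)=0$. If $\Mf\geq0$ on $[\theta,\infty)$, then
$\Q^\theta_n(S\geq-C)\geq c/n$ for large $n$. If $\Mf\geq0$ on $(0,\theta]$, then
$\Q^\theta_n(S\leq C)\geq c/n$ for large $n$.
\end{lemma}

\begin{proof}
Let $|s-\theta|\leq1/n$, and cut a word of law $\Q^s_{ln}$ into $l$ parts of
length $n$. By (Q1) and $|S_n|\leq Cn$, each part has law at most $C\Q_n^\theta$.
Let $\Sigma$ be the sum of the values of $S$ on the parts. Then $\Sigma\geq S$,
and by Jensen's inequality the mean of $\Sigma-S$ is at most
$s^{-1}\log(Z_n(s)^l/Z_{ln}(s))\leq C_1l$. The mean of $S$ is $(\log Z_{ln})'(s)$.

Suppose $\Q_n^\theta(S\geq-1)<c/n$ with $c$ small. Then
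$(\log Z_{ln})'\leq-l/2$ on $[\theta,\theta+1/n]$. Integrating and letting
$l\to\infty$ gives $\Mf(\theta+1/n)<0$. Similarly,
$\Q_n^\theta(S\leq C_1+1)<c/n$ gives $(\log Z_{ln})'\geq l/2$ on
$[\theta-1/n,\theta]$, and so $\Mf(\theta-1/n)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume A2 first. Multiplying all steps by $e^{-\gamma}$, we reduce to
$\gamma=0$. The set $I_i=\{s>0:\Mf_i(s)\leq0\}$ is a non-empty closed interval,
with endpoints $0<\alpha_i\leq\beta_i\leq\infty$. We have
\begin{equation}\label{order}
\alpha_i\leq\beta_j\quad\text{whenever }i\preceq j.
\end{equation}
Otherwise take $s_0\in(\beta_j,\alpha_i)$. Then $\Mf_i(s)/s\geq c$ on $(0,s_0]$,
and by convexity $\Mf_j(t)/t\geq c$ on $[s_0,\infty)$. This would give
$\gamma_{ij}>0$.

\emph{Upper bound.} For a chain $(i_1,\dots,i_p)$, let $\vartheta_l$ be the
midpoint of the interval
\begin{equation}\label{mid}
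\Big[\max_{l'\leq l}\alpha_{i_{l'}},\ \
\min_{l'\geq l}\beta_{i_{l'}}\wedge(1+\max_i\alpha_i)\Big],
\end{equation}
which is non-empty by \eqref{order}. Then $\vartheta_l\in I_{i_l}$ and
$\vartheta_1\leq\dots\leq\vartheta_p$. Lemmas \ref{L-sum} and \ref{L-nest}, with
\eqref{Z}, give $\E e^{s\overline M_n}\leq Cn^d$ for $s=1\wedge\min_i\alpha_i$. By
the Borel--Cantelli lemma, $M_n\leq C\log n$ eventually.

\emph{Lower bound.} There are $i\preceq j$ and $\theta$ with
$\Mf_i(\theta)=\Mf_j(\theta)=0$ such that one of the following holds:
\begin{itemize}
\item[(I)] $i=j$ and $\Mf_i\geq0$ everywhere;
\item[(II)] $\theta=\alpha_i=\beta_j$, and both $\Mf_i$ and $\Mf_j$ take negative
values.
\end{itemize}
Indeed, if (I) is impossible, then every $\Mf_i$ is negative in the non-empty
interior of $I_i$. Then $\alpha_i<\beta_j$ implies $\gamma_{ij}<0$, so a pair with
$\gamma_{ij}=0$ satisfies (II). Under A3, the chain $(i)$ in case (I), or $(i,j)$
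in case (II), is a $\theta$-excursion. This shows that strategies exist.

Take independent words $w,w'$ with the laws $\Q_n^\theta$ of the factors $i$ and
$j$. The sequence $k\mapsto S^i_k(w)+S^j_{n-k}(w')$ has bounded increments. By
Lemma \ref{L-sign}, with probability at least $cn^{-2}$ it starts above $-C$ and
ends below $C$. By (Q1), there is therefore a fixed $k$ such that the tuples with
labels $(i,j)$, lengths $(k,n-k)$ and $|T|\leq C$ have measure at least $cn^{-3}$.
By (Q2), we may also require both defects to be at most $C\log n$.

In case (II), by (Q3) we may further require that prefixes of the first piece have
$S^i\leq C\log n$, and that suffixes of the second have $S^j\geq-C\log n$. Then
$\max_tP_t\leq C\log n$.

In case (I) we use a cyclic shift, as in \cite{McD}. Fix the time $\tau$ at which
the path is maximal, losing a factor $n+1$. Cut the tuple at $\tau$ and move its
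first $\tau$ letters to the end. This preserves the measure and does not decrease
$T$. Up to $O(\log n)$, the values of the new path are of the form $P_t-P_\tau$ or
$T+P_t-P_\tau$.

In both cases we have a set of tuples of total length $n$ and measure at least
$cn^{-4}$, with $T\geq-C$ and $\max_tP_t\leq C\log n$. Losing a constant factor,
we may assume that the same indices $b_l$ work in Lemma \ref{L-conn} for all of
them. Let $F$ be the indicator of the words obtained by inserting the connectors.
By (Q4), $\overline F\leq n^C$. Also
$\int\overline F\,d\Lambda\leq Cn\int F\,d\Lambda$. Lemma \ref{L-second} gives
$\PP(\overline M_n\geq-C)\geq n^{-C}$, after removing the last $O(1)$ letters.
Lemma \ref{L-boost} then yields $M_n\geq-C\log n$ eventually on $\mathscr S$.

\emph{Removing A2.} Multiply the steps by independent scalars $e^\xi$, with $\xi$
uniform on $[-\varepsilon,\varepsilon]$. This preserves $\A$ and A1, and changes
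$M_n/n$ and $\gamma$ by at most $\varepsilon$. Let
$L_i=\lim_{s\to\infty}\Mf_i(s)/s$, so that $\Mf_i(s)\leq\log m+L_is$. The new
function is
$\widetilde\Mf_i(s)=\Mf_i(s)+\log\frac{\sinh\varepsilon s}{\varepsilon s}$. Hence
$\widetilde\Mf_i(s)/s$ tends to $L_i+\varepsilon$ strictly from below as
$s\to\infty$, and so attains its infimum. The new walk satisfies A2, and it
remains to let $\varepsilon\to0$.
\end{proof}

\section{Conditioned estimates for a strongly irreducible factor}\label{S-cond}

Let $\rho$ be a strongly irreducible factor with $\Mf(\theta)=0$, and write
$\Q_k=\Q_k^\theta$. We use two known results.

First, by \cite[Lemma 4.13]{BQ}, there are an integer $r\geq1$ and a strongly
irreducible proximal representation $\rho'$ such that
$\|\rho'(G_w)\|\asymp\|\rho(G_w)\|^r$. The statements of this section are
unaffected by rescaling $S$ or by changing it by a bounded function. In their
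proofs we may therefore take $\rho$ proximal.

Second, for such $\rho$ of dimension at least two, the following is proved in
\cite{GL,BM}. The function $\Mf$ is analytic on $(0,\infty)$, and
$\sigma^2=\Mf''(\theta)>0$. There is a positive H\"older function $r_\theta$ on the
projective space such that, for each unit vector $v$, the densities
\[
\|\rho(G_w)v\|^\theta\, r_\theta(\R\rho(G_w)v)/r_\theta(\R v)
\]
with respect to the $\Lambda^k$ define a probability measure $\Q^v$ on infinite
words. The Markov operator of the projective chain has a unique invariant
probability measure, and its iterates converge to it exponentially fast on a
H\"older space. Put $\lambda=\Mf'(\theta)$ and
$L_t=\log\|\rho(g_t\cdots g_1)v\|$. Under $\Q^v$, the distribution function of
$(L_k-\lambda k)/(\sigma\sqrt k)$ is within $Ck^{-1/2}$ of the standard normal
one, uniformly in $v$.

In dimension one these facts are classical, except that $\sigma$ may vanish. In
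that case $\Mf(s)=\log m+\lambda s$, so $\lambda<0$, and the normal approximation
will not be used.

\begin{proposition}\label{P-tool}
The following assertions hold, and they also hold for the reversed word.
\begin{itemize}
\item[(a)] $\Q_k(\max_t|S_t-\lambda t|\geq y)\leq Ce^{-cy^2/k}$ for $y\geq0$.
\item[(b)] Let $\lambda\geq0$. Then
$\Lambda^k(S\geq y)\leq Ck^{-1/2}e^{-\theta y}$ for all $y$. In particular,
$\Q_k(y\leq S\leq y+1)\leq Ck^{-1/2}$. For every $A_1$ there are $A_2$ and $c$
such that, for large $k$ and $|y-\lambda k|\leq A_1\sqrt k$,
\[
\Q_k\big(y\leq S\leq y+A_2,\ \max_t(S_t-\lambda t)\leq A_2\sqrt k\big)
\geq ck^{-1/2}.
\]
\item[(c)] Let $\lambda=0$ and $\varepsilon=\pm1$. For $y\geq\log(k+2)$ we have
$\Q_k(\max_t\varepsilon S_t\leq y)\leq Cyk^{-1/2}$. For every $A$ there is $c$
such that, for large $k$ and $0\leq z\leq A\sqrt k$,
\[
\Q_k\big(\max_t\varepsilon S_t\leq C\log k,\ |\varepsilon S+z|\leq\sqrt k\big)
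\geq ck^{-1/2}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Reversing the word amounts to transposing $\rho$, which preserves the hypotheses.
The measure $\Q_k$ is comparable to the sum of the marginals of $\Q^v$ over an
orthonormal basis. Also $S_t\geq L_t$, and by \eqref{Z},
\begin{equation}\label{SL}
\Q^v\big(\max_{t\leq k}(S_t-L_t)>y\big)\leq Cke^{-\theta y}.
\end{equation}
Solving the Poisson equation for the mean increment, we write
$L_t-\lambda t=X_t+O(1)$, where $X$ is a $\Q^v$-martingale with bounded increments
and $X_0=0$. Solving it for the conditional variance shows that
$X_t^2-\sigma^2t$ is within a bounded distance of a martingale. Moreover, $X$
satisfies the martingale invariance principle, uniformly in $v$.

Assertion (a) is non-trivial only for $\sqrt k\leq y\leq Ck$. In this range it
follows from Azuma's inequality and \eqref{SL}.

For (b), the normal approximation bounds the $\Q^v$-probability that $L_k$ lies in
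a unit interval by $Ck^{-1/2}$. Summing over intervals and over a basis gives the
upper bound. Applied to an interval of large fixed length, it also gives
$\Lambda^k(S\geq y)\geq c_1k^{-1/2}e^{-\theta y}$ in the stated range. The part of
this set where $S>y+A_2$ has measure at most $Ck^{-1/2}e^{-\theta(y+A_2)}$. Now
suppose that $\max_t(S_t-\lambda t)>A_2\sqrt k$. By subadditivity, one half $w'$
of the word satisfies the same inequality with $A_2/2$, and the other half has
$S\geq y-S(w')$. By the upper bound and (a), this part has measure at most
$Ck^{-1/2}e^{-\theta y-cA_2^2}$. Take $A_2$ large.

For (c), let $1\leq y\leq x$. By optional stopping, $\varepsilon X$ leaves
$(-x,y)$ on the left with probability comparable to $y/x$, and the mean exit time
is at most $Cxy$. Taking $x=\sqrt k$ and using \eqref{SL} gives the upper bound.
Next take $y=1$ and $x=\eta\sqrt k$. The probability of leaving on the left before
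time $k/2$ is at least $(c/\eta-C\eta)k^{-1/2}$, and we fix $\eta$ small. By the
invariance principle, with probability bounded below the rest of the path stays
negative and ends within $\sqrt k/2$ of $-z$. Apply \eqref{SL} again.
\end{proof}

\begin{lemma}\label{L-sing}
Let $i,j$ be strongly irreducible factors with
$\Mf_i(\theta)=\Mf_j(\theta')=0$, and let $0<\kappa<1$. If
$\theta S^i-\theta'S^j$ is unbounded, then
\[
\int e^{\kappa\theta S^i+(1-\kappa)\theta'S^j}d\Lambda^k\leq Ce^{-ck}.
\]
\end{lemma}

\begin{proof}
Average $\Q^v$ over the invariant measure of the projective chain. The result is a
stationary law on infinite words, which is ergodic because the invariant measure is
unique. The support of that measure spans the space, by irreducibility. So the
marginals of this law are comparable to $e^{\theta S^i}\Lambda^k$.

Do the same for $(j,\theta')$. If the two laws were equal, then
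$\theta S^i-\theta'S^j$ would be bounded almost everywhere, and hence everywhere by
continuity. They are therefore mutually singular, so the integral tends to $0$. It
is submultiplicative in $k$, so it decays exponentially.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We again normalize so that $\gamma=0$. We write $x\lesssim y$ if
$x\leq(\log n)^Cy$ for large $n$. When $\theta$ is fixed, $\lambda_l$ denotes the
derivative at $\theta$ of the function $\Mf$ of the $l$-th entry of a chain.

\subsection{Proof of the upper bound}

Fix a chain, with the exponents $\vartheta_l$ of \eqref{mid}. If
$\Mf_{i_l}(\vartheta_l)=0$, then $i_l$ is critical. This is clear when
$\Mf_{i_l}\geq0$ everywhere. Otherwise $\vartheta_l$ is an endpoint of $I_{i_l}$,
so the interval \eqref{mid} is a point. Then
$\alpha_{i_{l'}}=\vartheta_l=\beta_{i_{l''}}$ for some $l'\leq l\leq l''$, and one
of the pairs $(i_{l'},i_l)$, $(i_l,i_{l''})$ attains the maximum in \eqref{gamma}.

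We first replace the sum in Lemma \ref{L-sum} by a maximum.

\begin{lemma}\label{L-max}
Fix $K$. With probability at least $1-n^{-2}$, all nodes with $|u|\leq2n$ satisfy
\[
\sum_\bn e^{T_\bn(u)}\lesssim\max_\bn e^{T_\bn(u)}+n^{-K}.
\]
\end{lemma}

\begin{proof}
Let $\bn,\bn'$ be schedules of the same length $k$, at distance $\Delta$. Their
common refinement has at most $2d$ parts. On a part lying in phase $l$ of $\bn$
and phase $l'$ of $\bn'$, take $\phi=e^{(S^{i_l}+S^{i_{l'}})/2}$, and let $s$ be
the harmonic mean of $\vartheta_l$ and $\vartheta_{l'}$. These exponents are
non-decreasing along the word.

By H\"older's inequality, the integral of $\phi^s$ is bounded. If $l\neq l'$, it
decays exponentially with the length of the part. This follows from H\"older's
inequality if one of $\Mf_{i_l}(\vartheta_l)$, $\Mf_{i_{l'}}(\vartheta_{l'})$ is
negative, and from A3 and Lemma \ref{L-sing} otherwise. Some part with $l\neq l'$
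has length at least $\Delta/(2d)$. Subadditivity and Lemma \ref{L-nest} give
\[
\Big\|\max_{|u|=k}e^{(T_\bn+T_{\bn'})/2}\Big\|_{\vartheta_1}\leq Ce^{-c\Delta}.
\]
By a union bound, with the stated probability any two schedules with value at
least $-(K+d)\log n$ at the same node are at distance $O(\log n)$.
\end{proof}

Split the chain into \emph{groups} on which $\vartheta_l$ is constant. Consider one
group, with exponent $\theta$. Delete its entries with $\Mf(\theta)<0$. Then delete
ascending entries from the beginning, and descending entries from the end, for as
long as possible. What remains is either a $\theta$-excursion $B$ or is empty. Put
$f=f(B)$ in the first case. In the second, let $f$ be any fixed real number. In the
next two lemmas, schedules refer to the whole group.

\begin{lemma}\label{L-count}
Fix $K$ and let $h=K\log n$. For $k\leq2n$,
\[
\sum_\bn\int e^{\theta T_\bn}\one_{\{\max_tP_t\leq h,\ T_\bn\geq-h\}}\,d\Lambda^k
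\lesssim(k+1)^{f-1}.
\]
\end{lemma}

\begin{proof}
For $k\leq(\log n)^2$ this is trivial, so assume the contrary. By \eqref{Z}, each
integral is at most $C\exp(\sum_ln_l\Mf_{i_l}(\theta))$ times the probability of
the event when the phases are independent with laws $\Q^\theta$.

Up to an error $n^{-K'}$, with $K'$ arbitrary, (Q2) and Proposition
\ref{P-tool}(a) allow us to assume the following. Phases with $\Mf(\theta)<0$ have
length $O(\log n)$. All defects are $O(\log n)$. Every other phase has value
$\lambda_ln_l+O(\sqrt{n_l\log n})$.

The bound $P_t\leq h$ then forces the deleted initial phases, one after another, to
have length $O(\log n)$. Together with $T\geq-h$, it does the same for the deleted
final phases. This settles the case where nothing remains.

Otherwise put $x=C\sqrt{k\log n}=o(k)$. The partial sums of $\lambda_ln_l$ along
$B$ are at most $x$, and the total is at least $-x$. Hence the short phases have
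length $O(x)$, and some null or ascending phase has length at least $ck$.

We apply Proposition \ref{P-tool}(b) to the middle third of that phase. Given the
other letters, its value is confined to an interval of length $O(\log n)$. If the
first phase of $B$ is null, we apply (c) to its first third, whose prefixes have
$S\leq C\log n$. If the last phase of $B$ is null, we apply (c) to its last third,
whose suffixes have $S\geq-C\log n$. By (Q1) these bounds multiply. So the
probability is $\lesssim k^{-1/2}$, times a factor $(n_l+1)^{-1/2}$ for each null
end of $B$.

It remains to sum over schedules. The deleted phases contribute a factor
$\lesssim1$, and the short ones $O(x^{p_2})$. If $p_1=0$, the null lengths have a
prescribed sum $k-o(k)$, and their weighted count is $O(k^{p_0-1-p_3/2})$.

If $p_1>0$, choose one long descending and one long ascending phase. The null
lengths and the other long lengths have weighted count $O(k^{p_0-p_3/2+p_1-2})$.
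The two chosen lengths then have a prescribed sum, and the condition
$|\sum\lambda_ln_l|\leq x$ leaves $O(x)$ possibilities. In both cases,
multiplication by $k^{-1/2}$ gives the exponent $f(B)-1$.
\end{proof}

\begin{lemma}\label{L-step}
Let $s<\theta<s'$, and let $J\subset\{0,\dots,2n\}$ be non-empty. For $k\in J$, let
$Y(k)\geq0$ be a function of the tree with $\|Y(k)\|_{s'}\leq y_k$, where
$n^{-C}\leq y_k\leq n^C$. Let $Y_u$ be $Y(|u|)$ evaluated on the subtree rooted at
$u$. Then
\[
\Big\|\max_{|u|\in J}\max_\bn e^{T_\bn(u)}Y_u\Big\|_s^\theta
\lesssim\sum_{k\in J}(k+1)^{f-1}y_k^\theta .
\]
\end{lemma}

\begin{proof}
Let $h=K\log n$. The pairs $(u,\bn)$ with $\max_tP_t\leq h$ and $T_\bn\geq-h$
satisfy the bound in $L^\theta$, by Lemma \ref{L-count}. For the pairs with
$T_\bn<-h$, the sum of the $s'$-th powers has mean at most $n^Ce^{-(s'-\theta)h}$.

The event that some path exceeds $h$ has probability at most $n^Ce^{-\theta h}$.
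The full maximum has $L^\theta$ norm at most $n^C$. By H\"older's inequality, its
$s$-th moment on that event is at most $n^Ce^{-(\theta-s)h}$. The last two
contributions are negligible when $K$ is large.
\end{proof}

Let the groups have exponents $\theta_1<\dots<\theta_R$ and numbers
$f_1,\dots,f_R$. Choose $s_r\in(\theta_{r-1},\theta_r)$, where $\theta_0=0$. Let
$Y_r(t)$ be the maximum of $e^{T_\bn(u)}$ over $|u|=t$ and over the schedules for
the groups $r,\dots,R$. We use the elementary bound
\[
\sum_{k=0}^t(k+1)^a(t-k+1)^b\lesssim(t+1)^{\max(a,\,b,\,a+b+1)},\qquad t\leq2n.
\]
Lemma \ref{L-step} and downward induction give
$\|Y_r(t)\|_{s_r}\lesssim(t+1)^{x_r}$, where
\[
x_R=\frac{f_R-1}{\theta_R},\qquad
x_r=\max\Big\{\frac{f_r-1}{\theta_r},\ x_{r+1},\ x_{r+1}+\frac{f_r}{\theta_r}\Big\}.
\]
So $x_1$ is the maximum of $\sum_{r\in I}f_r/\theta_r-1/\theta_{\max I}$ over
non-empty sets $I$ of groups. Take $f_r$ very negative for the groups in which
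nothing remains. Any non-empty set of the other groups defines a strategy. Hence
$x_1\leq\chi_-$.

Next consider all generations in $[n,2n]$ together. Some group $r_0$ then has total
length at least $n/d$. Apply Lemma \ref{L-step} with $J=[n/d,2n]$ for that group,
and with $J=[0,2n]$ for the others. The resulting exponent of $n$ is
\[
\frac{f_{r_0}}{\theta_{r_0}}+\sum_{r\neq r_0}\frac{\max(f_r,0)}{\theta_r}\leq\chi_+ .
\]
There are finitely many chains. By Lemmas \ref{L-sum} and \ref{L-max} and Markov's
inequality, for $C$ large both events
\begin{equation}\label{up}
\{\overline M_n>\chi_-\log n+C\log\log n\},\qquad
\Big\{\max_{n\leq k\leq2n}\overline M_k>\chi_+\log n+C\log\log n\Big\}
\end{equation}
have probability $O((\log n)^{-2})$.

\subsection{Proof of the lower bound}

We first show that the exponent in Lemma \ref{L-count} is attained.

\begin{lemma}\label{L-bulk}
Let $B$ be a $\theta$-excursion. For large $k$ there is a set $\mathcal B_k$ of
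tuples of total length $k$ such that
\[
|T|\leq C,\qquad\max_tP_t\leq C\log k,\qquad
\Lambda(\mathcal B_k)\geq ck^{f(B)-1}.
\]
The pieces of each tuple are the phases of a schedule for $B$, one specified phase
being cut into thirds.
\end{lemma}

\begin{proof}
We fix $\eta>0$ small, and then $A$ large.

\emph{Schedules.} If $p_1>0$, call the first descending and the last ascending
phase the \emph{pivots}. If $p_1=0$, there is a null phase, and we take one such
phase as the only pivot. The lengths are chosen as follows.
\begin{itemize}
\item A short phase at an end of $B$ has
$|\lambda_l|n_l\in[A\sqrt k,(A+1)\sqrt k]$.
\item Every other short phase has $n_l\leq\sqrt k$.
\item Every phase which is neither short nor a pivot has
$n_l\in[\eta k,2\eta k]$.
\item The pivots share the remaining length. If $p_1>0$, we require
$|\sum_{\rm long}\lambda_ln_l|\leq\sqrt k$.
\end{itemize}
The pivots have length at least $c_1k$, with $c_1$ independent of small $\eta$. By
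\eqref{f}, in both cases the number of such schedules is at least
$ck^{f(B)-1+(1+p_3)/2}$.

\emph{Events.} Cut the last pivot into thirds, and call the middle one the
\emph{adjusting piece}. Let the pieces be independent with laws $\Q^\theta$. On
each of the other pieces impose $\max_t|S_t-\lambda t|\leq A_0\sqrt k$. By
Proposition \ref{P-tool}(a), this has probability at least $1/2$ for a fixed large
$A_0$. At the two ends we modify the conditions.
\begin{itemize}
\item On the first piece, impose also $\max_tS_t\leq C\log k$. If it is null,
replace the condition involving $A_0$ by $|S+A\sqrt k|\leq\sqrt k$.
\item On the last piece, impose also $\max_tS_t\leq S+C\log k$. If it is null,
replace the condition involving $A_0$ by $|S-A\sqrt k|\leq\sqrt k$.
\end{itemize}
By (Q2), (Q3) and Proposition \ref{P-tool}(c), all these conditions hold together
with probability at least $ck^{-p_3/2}$.

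Let $-y$ be the sum of the values of these pieces. Then $y$ is within $O(\sqrt k)$
of the drift of the adjusting piece. On that piece impose the event of Proposition
\ref{P-tool}(b), which has probability at least $ck^{-1/2}$. Now $|T|\leq C$, so
$\Lambda$-measure and probability are comparable. Summing over the schedules gives
the bound on $\Lambda(\mathcal B_k)$.

\emph{The path when $p_1=0$.} The first piece has value $-A\sqrt k+O(\sqrt k)$, the
last has value $A\sqrt k+O(\sqrt k)$, and $y=O(\sqrt k)$. All these implied
constants, and hence the constant $A_2$ of (b), are independent of $A$. For $A$
large, the path is therefore negative between the first and the last piece. On
those two pieces it is at most $C\log k$.

\emph{The path when $p_1>0$.} From the end of the first pivot to the end of the
adjusting piece, the path is below $-ck$ if $\eta$ is small. If the first pivot is
the first piece, the bound on it was imposed. Otherwise the first piece is null,
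and only null and short phases precede the first pivot. From the end of the first
piece to the end of that pivot, the path is then at most
$-A\sqrt k+O(\sqrt k)<0$. The part after the adjusting piece is treated in the same
way, computing backwards from $T=O(1)$.
\end{proof}

To find such words in the tree, we put a short descent before them and a short
ascent after them. This keeps the second moment small. For sets of words,
juxtaposition denotes concatenation.

\begin{lemma}\label{L-hit}
Let $i,j$ be the first and last entries of a $\theta$-excursion. Fix $K_0$, and let
$|H|\leq K_0\log n$. There are sets of words $E_-,E_+$, each of a single length
$\lesssim1$, with the following properties.
\begin{itemize}
\item[(i)] $S^i(w^-)+S^j(w^+)\geq H-C$ for all $w^\pm\in E_\pm$.
\item[(ii)] Let $\mathcal C$ be a set of words of length at most $2n$, with
$\Lambda(\mathcal C)\gtrsim e^{\theta H}$ and
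$\overline{\one_{\mathcal C}}\leq n^{K_0}$. If $\mathcal E\subset E_-\mathcal CE_+$
and $\Lambda(\mathcal E)\gtrsim\Lambda(E_-\mathcal CE_+)$, then with probability
$\gtrsim1$ some node has its word in $\mathcal E$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h=K\log n$ with $K$ large, and consider words of length $\lceil h^2\rceil$. By
Proposition \ref{P-tool}(a), (c) and (Q3), with $\Q^\theta$-probability $\gtrsim1$
the path of $S^i$ passes below $-h$ without exceeding $C\log\log n$. Stop it at the
first passage, and fix the passage time by the pigeonhole principle. This defines
$E_-$, and $\Lambda(E_-)\gtrsim e^{\theta h}$ by (Q1). Define $E_+$ in the same way
by the first passage of $S^j$ above $h+H$. Then
$\Lambda(E_+)\gtrsim e^{-\theta(h+H)}$, and (i) holds.

Let $F$ be the indicator of $E_-\mathcal CE_+$ divided by its measure. Write
$\overline F=F_-+F_0+F_+$, according as the prefix ends in the first, second or
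third part of the completed word. By (Q4),
\[
F_-\lesssim\frac{e^{\theta h}}{\Lambda(E_-)}\lesssim1,\qquad
F_0\leq\frac{n^{K_0}}{\Lambda(E_-)\Lambda(\mathcal C)}\leq\frac1n,\qquad
F_+\lesssim\frac1{\Lambda(E_-)\Lambda(\mathcal C)\Lambda(E_+)}\lesssim1 .
\]
For the last bound, note that a given prefix leaves $\lesssim1$ possibilities for
the length of the second part, and that $\overline{\one_{E_+}}\leq C$.

Counting the prefixes of a word gives $\int F_\pm\,d\Lambda\lesssim1$ and
$\int F_0\,d\Lambda\leq2n$. Hence $\int\overline F^2d\Lambda\lesssim1$. Apply Lemma
\ref{L-second} to $F\one_{\mathcal E}$.
\end{proof}

Now fix a strategy $B_1\cdots B_R$. For $r<R$, put $H_r=f(B_r)\theta_r^{-1}\log n$,
and let $J_r$ be the set of integers in $[n/(4R),n/(2R)]$. Put
$H_R=(f(B_R)-1)\theta_R^{-1}\log n$. Let $E^r_\pm$ be given by Lemma \ref{L-hit},
with $K_0$ large. Draw tuples $\mathbf x_1,\dots,\mathbf x_R$ successively, with
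$\mathbf x_r$ distributed according to the normalized measure $\Lambda$ on
\[
E_-^r\times\bigcup_{k\in J_r}\mathcal B_k^r\times E_+^r .
\]
Here $\mathcal B^r_k$ is the set of Lemma \ref{L-bulk} for $B_r$, and $J_R$
consists of the single integer which makes the total length $n$. This integer lies
in $[n/3,n]$. The combined tuple has value at least $\sum_rH_r-C$.

\emph{Choice of the connectors.} By Lemma \ref{L-conn} and the pigeonhole
principle, some fixed sequence of indices $b_l$ works for the combined tuple with
probability at least $c_0>0$. Call $(\mathbf x_1,\dots,\mathbf x_r)$ \emph{good}
if the conditional probability of this event is at least $2^{-r}c_0$. Given a good
history of $r-1$ tuples, the tuples $\mathbf x_r$ which keep it good have relative
measure at least $2^{-r}c_0$.

\emph{From tuples to words.} Fix such a history. Let $\mathcal C$ be the set of
words obtained from $\bigcup_{k\in J_r}\mathcal B^r_k$ by inserting connectors,
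with the chosen indices, before, between and after the pieces. Let $\nu(w)$ be the
number of schedules which produce $w$. Lemma \ref{L-bulk} and (Q4) give
\[
\int\nu\,d\Lambda\geq ce^{\theta_rH_r}\geq cn^{-3/2},\qquad
\overline{\one_{\mathcal C}}\leq n^{K_0}.
\]
A word produced by two schedules at distance $\Delta$ has $T+T'\geq-C$. Integrate
$e^{\theta_r(T+T')/2}$ over the common refinement, as in Lemma \ref{L-max}. By A3
and Lemma \ref{L-sing}, these words have measure at most $Ce^{-c\Delta}$.
Separating $\Delta\leq C\log n$ from $\Delta>C\log n$, we obtain
\begin{equation}\label{mult}
\int\nu^2d\Lambda\lesssim\int\nu\,d\Lambda .
\end{equation}
By the Cauchy--Schwarz inequality, $\Lambda(\mathcal C)\gtrsim e^{\theta_rH_r}$.
For the same reason, the words of $E^r_-\mathcal CE^r_+$ which come from a good
$\mathbf x_r$ have relative measure $\gtrsim1$. By Lemma \ref{L-hit}, a tree
contains one of them with probability $\gtrsim1$.

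\emph{Concatenation.} For $r=1$, take the first such node in breadth-first order.
Its subtree is independent of the search. With probability at least $c$, it has a
descendant joined to it by a connector of the next prescribed index. Repeat from
that descendant with $r=2$, and so on. We end at a node of generation $n+O(1)$ whose
matrix has norm at least $c\exp(\sum_rH_r)$. For an optimal strategy this gives
\[
\PP(\overline M_n\geq\chi_-\log n-C)\gtrsim1 .
\]
If instead $J_R$ and $H_R$ are defined in the same way as for $r<R$, we obtain
\[
\PP\Big(\max_{n/5\leq k\leq n}\overline M_k\geq\chi_+\log n-C\Big)\gtrsim1 .
\]

\begin{proof}[End of the proof of Theorem \ref{T2}]
By Lemma \ref{L-boost}, almost surely on $\mathscr S$ and for all large $n$,
\[
M_n\geq\chi_-\log n-C\log\log n,\qquad
\max_{n/5\leq k\leq n}M_k\geq\chi_+\log n-C\log\log n .
\]
The bound on the first event in \eqref{up} gives the statement in probability, and
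hence the value of the lower limit. The bound on the second event is summable along
$n=2^l$, which gives the value of the upper limit.
\end{proof}

\section{Proof of Theorem \ref{T3}}

The idea is to link a factor to itself, and to let this factor have near
cancellations at some scales only.

\emph{Construction.} Let $\xi$ be uniform on $[-L,L]$, and put
$\Mf_0(s)=\log(2\E e^{s\xi})$. Choose $L$ so that $\Mf_0(s)/s$ attains its minimum
$\gamma_0$ at $\alpha=1/100$. Let $\varepsilon>0$ be small and $r_j=e^{-j!}$. Let
$\phi$ be a mixture of the uniform laws on $[0,r_j]$, $j\geq2$, with weights
proportional to $r_j^\varepsilon$. Set
\[
D=\begin{pmatrix}e&0\\0&e^{-1}\end{pmatrix},\qquad
R_\phi=\begin{pmatrix}\sin\phi&-\cos\phi\\\cos\phi&\sin\phi\end{pmatrix},\qquad
g=e^\xi\begin{pmatrix}a&b\\0&a\end{pmatrix}.
\]
Here $(a,b)$ is independent of $\xi$. It equals $(D,0)$ with probability
$1-\varepsilon$ and $(R_\phi,{\rm Id})$ otherwise. Every particle has two children,
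with independent steps distributed as $g$.

Write $g=e^\xi(a+\iota b)$, where $\iota^2=0$. The algebra $\A$ maps onto
${\rm M}_2(\R)$, with kernel either $0$ or $\iota{\rm M}_2(\R)$. In the first case
$\A$ would be the graph of a derivation of ${\rm M}_2(\R)$. Such derivations are
inner, so $b$ would have trace zero. Hence $\A={\rm M}_2(\R)[\iota]$.

The only factor is $\rho(g)=e^\xi a$. It is strongly irreducible, since irrational
rotations occur. Moreover,
\[
\log(1-\varepsilon)\leq\Mf(s)-s-\Mf_0(s)\leq0 .
\]
So $\gamma\leq1+\gamma_0$, and for small $\varepsilon$ the function $\Mf(s)/s$
attains its minimum at some $\theta\in[\alpha/2,2\alpha]$. Thus A1 and A2 hold. We
multiply the steps by $e^{-\gamma}$, so that $\Mf(\theta)=\Mf'(\theta)=0$.

\emph{Times at which the maximum is low.} Let $n=\lceil\exp(j!\sqrt j)\rceil$ with
$j\to\infty$. An interval of length $Cn^{-3}$ contains $\phi$ with probability at
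most
\[
Cn^{-3}/r_j+Cr_{j+1}^\varepsilon=n^{-3+o(1)}.
\]
For each way of writing $w=w'gw''$ with $g$ a rotation letter, put
$T=S(w')+S(w'')$. Then $\|G_w\|\leq e^{S(w)}+C\sum e^T$.

The singular value decompositions of $\rho(G_{w'})$ and $\rho(G_{w''})$ give
$e^{S(w)}\geq ce^T|\sin(\phi-\phi_0)|$, where $\phi_0$ depends only on $w'$ and
$w''$. Consider the nodes of generation $n$ and the positions for which
\[
T\geq-\tfrac3{2\theta}\log n\quad\text{and}\quad T\geq S(w)+3\log n .
\]
By (Q4), their expected number is at most
$n\cdot Cn^{3/2}\cdot n^{-3+o(1)}$, which tends to $0$. Theorem \ref{T2}, applied
to $\rho$, gives $\max_{|u|=n}S(u)=(-\frac3{2\theta}+o(1))\log n$ in probability.
Therefore, along this sequence,
\begin{equation}\label{low}
\PP\Big(M_n\leq\Big(5-\frac3{2\theta}\Big)\log n\Big)\to1 .
\end{equation}

\emph{Times at which the maximum is high.} Let $t=j!/2$ and
$n=\lceil e^{\alpha t/8}\rceil$. Call a word of length $2t+1$ \emph{special} if its
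middle letter is a rotation letter with $\phi\leq r_j=e^{-2t}$, its other letters
have $a=D$, and $\sum\xi\geq\gamma_0(2t+1)$. By Cram\'er's theorem,
$2^{2t+1}\PP(\sum\xi\geq\gamma_0(2t+1))=e^{o(t)}$. So the special words have measure
at least $e^{-5\varepsilon t}\geq n^{-1/4}$, if $\varepsilon$ is small and $j$ is
large.

The matrix of a special word is $e^\zeta(X+\iota D^{2t})$, where
$\zeta\geq-2t-1$ and
\[
X=\begin{pmatrix}e^{2t}\sin\phi&-\cos\phi\\\cos\phi&e^{-2t}\sin\phi\end{pmatrix}
\]
is bounded. In particular, its defect is at least $2t-C\geq7\theta^{-1}\log n$.

The proofs of Lemmas \ref{L-bulk} and \ref{L-hit} do not use the second part of A3.
So they apply to the sequence of two null entries $(\rho,\rho)$, for which $f=1/2$.
Take $H=-\frac3{4\theta}\log n$ in Lemma \ref{L-hit}. Remove from $\mathcal B_k$ the
tuples having a piece of defect greater than $5\theta^{-1}\log k$. By (Q2), their
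measure is $O(k^{-1})$, so a set of measure at least $ck^{-1/2}$ remains. Insert a
special word between the two phases, and add words of $E_-$ and $E_+$ at the ends.
Choose $k$ so that the total length is $n$.

We need the conclusion of Lemma \ref{L-conn} for these tuples, with the special word
given the value $0$. By \eqref{conn}, it suffices to exhibit bounded elements of
$\A$ to put between the pieces. Take real matrices of rank one. Then each interior
piece is evaluated between a vector and a linear form, and these can be chosen
separately for each piece.

For the special word, take the vector $y=(1,1)$ and the form
$\ell=((Xy)_2,-(Xy)_1)$. Then $\ell(Xy)=0$ and $e^\zeta\ell(D^{2t}y)\geq c$. This
piece thus contributes a multiple of $\iota$, which annihilates the $\iota$-parts of
all the other pieces. For those, take top singular vectors of their images under
$\rho$. The product has norm at least $ce^H$.

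Fix connector indices which work for a positive fraction of the tuples, and define
$\mathcal C$ and $\nu$ as before. Then
$\int\nu\,d\Lambda\geq cn^{-3/4}=ce^{\theta H}$. Also
$\overline{\one_{\mathcal C}}\leq n^{K_0}$, since $t=O(\log n)$.

Given one decomposition of a word of $\mathcal C$, the special word of another
cannot lie inside a non-special piece, because its defect is too large. It therefore
has $O(\log n)$ possible positions, and its position determines the schedule. Hence
$\nu\leq C\log n$, and \eqref{mult} holds. Lemmas \ref{L-hit} and \ref{L-boost} now
show that, almost surely along this sequence,
\[
M_n\geq-\frac3{4\theta}\log n-C\log\log n\quad\text{eventually}.
\]
Since $\theta\leq1/50$, we have $5-\frac3{2\theta}<-\frac3{4\theta}$. Comparison with
\eqref{low} completes the proof.\qed

\end{document}
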